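\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}

\newcommand{\tin}{\mathsf{tree}\textnormal{-}\alpha}
\newcommand{\ibn}{\mathsf{ibn}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1.}}

\title[Tree-independence number of $P_5$-free graphs]
{A short proof of a tight bound on the tree-independence number of $P_5$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph has tree-independence number at most $k$ if it has a tree-decomposition in which no bag contains $k+1$ pairwise nonadjacent vertices.
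Bla\v{z}ej, Gollin, Hons, Masa\v{r}\'ik, Milani\v{c}, Rz\k{a}\.{z}ewski, Such\'y, and Wesolek proved that, for $\ell\ge2$, this parameter is at most $4\ell-4$ on $\{P_5,K_{\ell,\ell}\}$-free graphs, and they gave examples where it equals $2\ell-2$.
We give a short, self-contained proof of their theorem, which also lowers the bound to the optimal value $2\ell-2$.
As a consequence, both the tree-independence number and the induced biclique number of a $P_5$-free graph can be approximated within a factor of $2$ in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A tree-decomposition with large bags can still be useful, provided that the bags contain only small independent sets.
This is measured by the \emph{tree-independence number} $\tin(G)$, due to Yolov~\cite{Yolov} and to Dallard, Milani\v{c}, and \v{S}torgel~\cite{DMS2}.
The simplest obstruction is an induced biclique.
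Indeed, $\tin(G)\ge\ibn(G)$, where the \emph{induced biclique number} $\ibn(G)$ is the largest $\ell$ for which $K_{\ell,\ell}$ is an induced subgraph of $G$; see~\cite{DMS2}.

Dallard et al.~\cite{DKKMMSW} conjectured that, once a path $P_t$ is excluded as an induced subgraph, $\tin$ is also bounded from above by a function of $\ibn$.
They proved this for $P_4$-free graphs, and further cases were treated in~\cite{CCGMS,HMV}.
The conjecture is now a theorem of Hajebi and Spirkl~\cite{HS}, which has been extended by Nikabadi and Rz\k{a}\.{z}ewski~\cite{NR}.
These general results rest on Ramsey-type arguments and do not give linear bounds.
For the five-vertex path, a linear bound is known.

\begin{theorem}[Bla\v{z}ej et al.~\cite{BGH}]\label{thm:old}
If $\ell\ge2$ and $G$ is $\{P_5,K_{\ell,\ell}\}$-free, then $\tin(G)\le4\ell-4$.
\end{theorem}

\heading{Our focus}
To our knowledge, the proof in~\cite{BGH} is the only one available for Theorem~\ref{thm:old}.
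It deletes a vertex $r$ whose neighborhood has small independence number, decomposes $G-r$ by induction, and rebuilds the decomposition until all neighbors of $r$ lie in one bag.
Rebuilding adds vertices to bags, and a long case analysis is needed to control their independence number.
We give a proof in which bags only shrink.

\heading{Our results}
The simpler argument gives a stronger statement.

\begin{theorem}\label{thm:main}
If $\ell\ge2$ and $G$ is $\{P_5,K_{\ell,\ell}\}$-free, then $\tin(G)\le2\ell-2$.
\end{theorem}

Thus $\ibn(G)\le\tin(G)\le2\ibn(G)$ for every $P_5$-free graph $G$ with an edge.
An example from~\cite{BGH}, recalled in Section~\ref{sec:lower}, shows that Theorem~\ref{thm:main} is tight for every $\ell$.
The proof also yields a polynomial-time algorithm; see Section~\ref{sec:alg}.

Here is the argument in outline.
Take a maximum independent set $I$, start with the bags $V(G)\setminus I$ and $N[v]$ for $v\in I$, and split bags for as long as possible.
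If $J$ is an independent set in a resulting bag, then the neighborhoods in $I$ of the vertices of $J$ are nested or take only two values.
In either case, $|J|\ge2\ell-1$ would give an independent set larger than $I$ or an induced $K_{\ell,\ell}$.

\heading{Relation to earlier methods}
Our decomposition corresponds to a minimal triangulation that adds no edge incident with $I$.
Such triangulations, and the way $I$ dominates their minimal separators, are central to the \textsc{Independent Set} algorithm for $P_5$-free graphs of Lokshtanov, Vatshelle, and Villanger~\cite{LVV}.
Lemma~\ref{lem:tidy} is a form of a standard fact about potential maximal cliques, due to Bouchitt\'e and Todinca~\cite{BT}, whose theory was applied to tree-independence number in~\cite{DMS3}.
Leaf bags $N[v]$ for vertices of a maximum independent set were used by Abrishami et al.~\cite{ABC} in graphs with no large induced biclique.
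The count for nested neighborhoods is essentially the one used in~\cite[Section~3.1]{BGH} to bound the independence number of $N[v]$ for $v\in I$.
What we add is Lemma~\ref{lem:traces}, which makes this count work in every bag.
All facts needed for Theorem~\ref{thm:main} are proved below.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple.
A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$, and \emph{$\{H,H'\}$-free} if it is both $H$-free and $H'$-free.
We write $N(\cdot)$ and $N[\cdot]$ for the open and closed neighborhood of a vertex or a set of vertices, and we identify components with their vertex sets.
A vertex is \emph{complete} to a set if it is adjacent to all its members.
Two disjoint edges form an \emph{induced matching} if no edge joins them.
For $S\subseteq V(G)$, a component $C$ of $G-S$ is \emph{full} if $N(C)=S$.

A \emph{tree-decomposition} of $G$ is a pair $\cT=(T,\{\Omega_t\}_{t\in V(T)})$, where $T$ is a tree and the \emph{bags} $\Omega_t$ are subsets of $V(G)$, such that every edge of $G$ lies in a bag and, for every vertex of $G$, the nodes whose bags contain it form a nonempty subtree of $T$.
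The \emph{independence number} of $\cT$ is the largest size of an independent set of $G$ contained in a bag, and $\tin(G)$ is the minimum of this number over all $\cT$.

We first record two folklore properties of $P_5$-free graphs.

\begin{lemma}\label{lem:folklore}
Let $G$ be a $P_5$-free graph.
\begin{enumerate}
\item[(a)] If $G$ is bipartite, then two edges forming an induced matching lie in different components of $G$.
\item[(b)] If $S\subseteq V(G)$ and $A,B$ are distinct full components of $G-S$, then every vertex of $S$ is complete to $A$ or to $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), suppose that two such edges $e,f$ lie in one component.
Let $p_0\dots p_m$ be a shortest path from an end of $e$ to an end of $f$, so $m\ge2$.
The other end of $e$ is nonadjacent to $p_1$ because $G$ has no triangle, and to $p_2,\dots,p_m$ by minimality.
The same reasoning applies to $f$.
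Hence $e$ and $f$ extend the path to an induced path on $m+3\ge5$ vertices, a contradiction.

For (b), suppose that $s\in S$ is complete to neither set.
As $A$ is connected and contains both a neighbor and a non-neighbor of $s$, it contains an edge $aa'$ with $s$ adjacent to $a$ but not to $a'$.
Choose $bb'$ in $B$ in the same way.
Then $a',a,s,b,b'$ is an induced $P_5$, a contradiction.
\end{proof}

A \emph{refinement} of a tree-decomposition $\cT_0$ of $G$ is a tree-decomposition of $G$ each of whose bags is contained in a bag of $\cT_0$.
Call a tree-decomposition \emph{tidy} if, for every bag $\Omega$ and all distinct nonadjacent $x,y\in\Omega$, there are a set $S$ and distinct full components $A,B$ of $G-S$ with
\begin{equation}\label{eq:tidy}
\{x,y\}\subseteq S\subseteq\Omega\subseteq S\cup B.
\end{equation}
The next lemma holds in all graphs; compare~\cite{BT}.

\begin{lemma}\label{lem:tidy}
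Every tree-decomposition of a graph $G$ has a tidy refinement.
\end{lemma}

\begin{proof}
Choose a refinement $\cT=(T,\{\Omega_t\}_{t\in V(T)})$ with the fewest pairs of vertices sharing a bag and, subject to this, with the fewest nodes.
Every bag $\Omega=\Omega_t$ has the following properties.
\begin{enumerate}
\item[(P1)] $\Omega$ is not contained in the bag of a neighbor of $t$.
\item[(P2)] Any two distinct nonadjacent $x,y\in\Omega$ lie in $N(C)$ for some component $C$ of $G-\Omega$.
\end{enumerate}
If (P1) failed, we could contract an edge of $T$, keeping the larger bag.
Suppose that (P2) fails for $x,y$.
Let $X$ be the union of the components of $G-\Omega$ that contain a neighbor of $x$, and put
\[
V_1=(\Omega\cup X)\setminus\{y\},\qquad V_2=V(G)\setminus(X\cup\{x\}).
\]
Since $N(X\cup\{x\})\subseteq\Omega\setminus\{x,y\}=V_1\cap V_2$, every vertex and every edge of $G$ lies within $V_1$ or within $V_2$.
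Take two copies of $\cT$, intersect the bags of the $i$th copy with $V_i$, and join the two copies of $t$ by an edge.
The bags at both ends of this edge contain $V_1\cap V_2$, so the result is a tree-decomposition of $G$.
It refines $\cT$, and $x,y$ no longer share a bag.
This contradiction proves (P2).

We deduce tidiness from (P1) and (P2).
Given distinct nonadjacent $x,y\in\Omega$, let $A$ be a component provided by (P2) and put $S=N(A)$.
Then $\{x,y\}\subseteq S\subseteq\Omega$, and $A$ is a full component of $G-S$.
As $A$ is connected and avoids $\Omega$, the nodes whose bags meet $A$ lie in one component of $T-t$.
Let $t'$ be the neighbor of $t$ in that component.
Every vertex of $S$ lies in $\Omega_t$ and in a bag meeting $A$, hence in $\Omega_{t'}$.
By (P1), there is therefore a vertex $w\in\Omega\setminus S$.

Let $B$ be the component of $G-S$ containing $w$; then $B\ne A$.
Every component of $G-\Omega$ containing a neighbor of $w$ lies in $B$.
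Applying (P2) to $w$ and each of its non-neighbors in $\Omega$, we get $\Omega\subseteq N[B]$.
Thus $N(B)=S$ and $\Omega\subseteq S\cup B$.
\end{proof}

\section{\texorpdfstring{A tight bound for $\{P_5,K_{\ell,\ell}\}$-free graphs}{A tight bound for \{P5, Kll\}-free graphs}}\label{sec:main}

We now turn to the main result.

\begin{mainagain}
If $\ell\ge2$ and $G$ is $\{P_5,K_{\ell,\ell}\}$-free, then $\tin(G)\le2\ell-2$.
\end{mainagain}

For an independent set $I$ of $G$, let $\cT_I$ consist of a star whose center has the bag $V(G)\setminus I$ and which has a leaf with the bag $N[v]$ for each $v\in I$.
Each vertex of $I$ occurs in just one bag, so $\cT_I$ is a tree-decomposition of $G$.
The \emph{trace} of a vertex $z\notin I$ is the set $I_z=N(z)\cap I$.
The following lemma is the only place where we use that $G$ is $P_5$-free.

\begin{lemma}\label{lem:traces}
Let $I$ and $J$ be disjoint independent sets in a $P_5$-free graph $G$, and suppose that $J$ is contained in a bag $\Omega$ of a tidy refinement of $\cT_I$.
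Then the traces $I_z$, for $z\in J$, form a chain under inclusion or take only two values.
\end{lemma}

We derive the theorem first.

\begin{proof}[Proof of Theorem~\ref{thm:main} using Lemma~\ref{lem:traces}]
Let $I$ be a maximum independent set of $G$, and take a tidy refinement of $\cT_I$, which exists by Lemma~\ref{lem:tidy}.
Suppose that one of its bags contains an independent set $J$ of size $2\ell-1$.
A bag containing a vertex $v\in I$ is a subset of $N[v]$, and $|J|>1$, so $J$ is disjoint from $I$.

By Lemma~\ref{lem:traces}, there are a set $Z\subseteq I$ and sets $J^-,J^+\subseteq J$, each of size $\ell$, such that
\[
I_z\subseteq Z\ \text{ for all }z\in J^-
\qquad\text{and}\qquad
I_z\supseteq Z\ \text{ for all }z\in J^+.
\]
Indeed, if the traces form a chain $I_{z_1}\subseteq\dots\subseteq I_{z_{2\ell-1}}$, take $Z=I_{z_\ell}$.
If they take two values, let $Z$ be a value taken at least $\ell$ times.

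The set $(I\setminus Z)\cup J^-$ is independent, so $|Z|\ge\ell$ by the choice of $I$.
But then $J^+$ and any $\ell$ vertices of $Z$ induce a $K_{\ell,\ell}$, a contradiction.
\end{proof}

\subsection{\texorpdfstring{Proof of Lemma~\ref{lem:traces}}{Proof of Lemma 3.1}}

Suppose that the traces do not form a chain.
Then there are $x,y\in J$ and vertices $a\in I_x\setminus I_y$ and $b\in I_y\setminus I_x$.
The edges $xa$ and $yb$ form an induced matching in the bipartite graph $G[I\cup J]$.
By Lemma~\ref{lem:folklore}(a), they lie in different components of this graph, which we call $F_x$ and $F_y$, respectively.
In particular, $x$ and $y$ have no common neighbor in $I$.
Hence the only bag of $\cT_I$ that can contain $\Omega$ is $V(G)\setminus I$.

Take $S,A,B$ as in~\eqref{eq:tidy}, and note that $S\cap I=\emptyset$.
We show that every vertex of $J$ has trace $I\cap A$ or $I\cap B$.

\begin{claim}\label{cl:sides}
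Let $zc$ be an edge of $F_x$ and $z'c'$ an edge of $F_y$, with $z,z'\in J\cap S$ and $c,c'\in I$.
Then one of $c,c'$ lies in $A$ and the other in $B$.
\end{claim}

\begin{proof}
Otherwise some $D\in\{A,B\}$ contains neither $c$ nor $c'$.
As $c,c'\notin S=N(D)$, they have no neighbors in $D$ either.
A shortest path from $z$ to $z'$ with interior in $D$ is induced and has at least three vertices.
Since $zc$ and $z'c'$ form an induced matching, adding $c$ and $c'$ gives an induced path on at least five vertices, a contradiction.
\end{proof}

Apply the claim to $xa$ and $yb$.
Exchanging the names of $(x,a)$ and $(y,b)$ if necessary, we may assume that $a\in A$ and $b\in B$.
Since $y$ is nonadjacent to $a$, it is complete to $B$ by Lemma~\ref{lem:folklore}(b).
The independent set $J$ contains $y$ and therefore avoids $B$, so $J\subseteq S$ by~\eqref{eq:tidy}.

Now let $z\in J$.
By Lemma~\ref{lem:folklore}(b), it is complete to $A$ or to $B$.
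In the first case $I\cap A\subseteq I_z$, and $z$ lies in $F_x$ because it is adjacent to $a$.
For each $c\in I_z$, the claim applied to $zc$ and $yb$ gives $c\in A$.
Thus $I_z=I\cap A$.
In the second case $z$ lies in $F_y$, and the same argument with $xa$ in place of $yb$ gives $I_z=I\cap B$.
This proves Lemma~\ref{lem:traces}, and with it Theorem~\ref{thm:main}.
\qed

\subsection{The matching lower bound}\label{sec:lower}

The following example shows that the bound cannot be lowered.

\begin{proposition}[Bla\v{z}ej et al.~\cite{BGH}]
For every $\ell\ge2$, some $\{P_5,K_{\ell,\ell}\}$-free graph has tree-independence number at least $2\ell-2$.
\end{proposition}

\begin{proof}
Replace each vertex of $C_5$ by a class of $\ell-1$ pairwise nonadjacent twins.
As $P_5$ has no twins, an induced $P_5$ would use one vertex from each class, but such vertices induce a cycle.
An independent set of size $\ell$ meets two nonconsecutive classes and so has only $\ell-1$ common neighbors, which excludes $K_{\ell,\ell}$.
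Finally, in every tree-decomposition of a non-null graph, some bag contains the closed neighborhood of a vertex~\cite[Lemma~2.6]{DMS2}.
Here every vertex has $2\ell-2$ pairwise nonadjacent neighbors.
\end{proof}

\section{Algorithmic consequences}\label{sec:alg}

Bla\v{z}ej et al.~\cite{BGH} obtain factor-$4$ approximations of $\tin$ and $\ibn$ in $P_5$-free graphs.
Our proof improves the factor to $2$.
Like them, we use the theorem that a maximum independent set of a $P_5$-free graph can be found in polynomial time~\cite{LVV}.

\begin{theorem}\label{thm:alg}
Given a $P_5$-free graph $G$ with at least one edge, one can compute in polynomial time an integer $m\ge1$, an induced $K_{m,m}$ in $G$, and a tree-decomposition of $G$ with independence number at most $2m$.
In particular,
\[
m\le\ibn(G)\le\tin(G)\le2m.
\]
\end{theorem}

\begin{proof}
Let $n=|V(G)|$.
Compute a maximum independent set $I$ and start with $\cT_I$.
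Contract edges of the tree until (P1) holds at every node.
The tree then has at most $n$ nodes, since after rooting it, every node is the topmost one containing some vertex.
If (P2) fails for some bag, apply the construction from the proof of Lemma~\ref{lem:tidy}, contract again, and repeat.
Each round decreases the number of pairs sharing a bag, so after at most $\binom n2$ rounds both properties hold.
We then have a tidy refinement of $\cT_I$.

Compute a maximum independent set in each bag, let $k$ be the largest size found, and put $m=\lceil k/2\rceil$.
If $m=1$, any edge is an induced $K_{m,m}$.
Otherwise we have an independent set of size $2m-1$ in a bag, and the proof of Theorem~\ref{thm:main} with $\ell=m$ finds an induced $K_{m,m}$ by comparing traces.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC}
T.~Abrishami, M.~Bria\'nski, J.~Czy\.zewska, R.~McCarty, M.~Milani\v{c}, P.~Rz\k{a}\.{z}ewski, and B.~Walczak,
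\emph{Excluding a clique or a biclique in graphs of bounded induced matching treewidth},
SIAM J. Discrete Math. \textbf{39} (2025), 1189--1200.

\bibitem{BGH}
V.~Bla\v{z}ej, J.~P.~Gollin, T.~Hons, T.~Masa\v{r}\'ik, M.~Milani\v{c}, P.~Rz\k{a}\.{z}ewski, O.~Such\'y, and A.~Wesolek,
\emph{Tree-independence number of $P_5$-free graphs with no large bicliques},
arXiv:2605.03965, version of September 2026. Extended abstract in ESA 2026.

\bibitem{BT}
V.~Bouchitt\'e and I.~Todinca,
\emph{Treewidth and minimum fill-in: grouping the minimal separators},
SIAM J. Comput. \textbf{31} (2001), 212--232.

\bibitem{CCGMS}
M.~Chudnovsky, J.~Codsi, J.~P.~Gollin, M.~Milani\v{c}, and V.~Sivashankar,
\emph{Tree-independence number and forbidden induced subgraphs: excluding a $6$-vertex path and a $(2,t)$-biclique},
arXiv:2604.01999, 2026.

\bibitem{DKKMMSW}
C.~Dallard, M.~Krnc, O.~Kwon, M.~Milani\v{c}, A.~Munaro, K.~\v{S}torgel, and S.~Wiederrecht,
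\emph{Treewidth versus clique number. IV. Tree-independence number of graphs excluding an induced star},
arXiv:2402.11222, 2024.

\bibitem{DMS2}
C.~Dallard, M.~Milani\v{c}, and K.~\v{S}torgel,
\emph{Treewidth versus clique number. II. Tree-independence number},
J. Combin. Theory Ser. B \textbf{164} (2024), 404--442.

\bibitem{DMS3}
C.~Dallard, M.~Milani\v{c}, and K.~\v{S}torgel,
\emph{Treewidth versus clique number. III. Tree-independence number of graphs with a forbidden structure},
J. Combin. Theory Ser. B \textbf{167} (2024), 338--391.

\bibitem{HS}
S.~Hajebi and S.~Spirkl,
\emph{Tree-alpha and excluding finitely many graphs},
arXiv:2605.01223, 2026.

\bibitem{HMV}
C.~Hilaire, M.~Milani\v{c}, and \DJ.~Vasi\'c,
\emph{Treewidth versus clique number. V. Further connections with tree-independence number},
arXiv:2505.12866, 2025.

\bibitem{LVV}
D.~Lokshtanov, M.~Vatshelle, and Y.~Villanger,
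\emph{Independent set in $P_5$-free graphs in polynomial time},
Proc. SODA 2014, 570--581.

\bibitem{NR}
A.~Nikabadi and P.~Rz\k{a}\.{z}ewski,
\emph{Induced packing treewidth II. Excluding a clique or a biclique},
arXiv:2609.21615, 2026.

\bibitem{Yolov}
N.~Yolov,
\emph{Minor-matching hypertree width},
Proc. SODA 2018, 219--233.

\end{thebibliography}

\end{document}
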